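\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\BsrSli}{\text{BSR(SLI)}}
\newcommand{\BsrLia}{\text{BSR(LIA)}}
\newcommand{\BsrC}{\text{BSR(SLI$+\cC$)}}
\newcommand{\Sum}{\mathrm{Sum}}
\newcommand{\NExp}{\textsc{NExpTime}}
\newcommand{\NNExp}{2-\textsc{NExpTime}}

\begin{document}
\title{On the Decidability Boundary of the\\ Bernays--Sch\"onfinkel--Ramsey Fragment\\ with Linear Integer Constraints}
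\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bernays--Sch\"onfinkel--Ramsey fragment becomes undecidable when linear integer arithmetic is added. Horbach, Voigt, and Weidenbach showed that it stays decidable if universally quantified integer variables are compared only with ground terms and, non-strictly, with each other. We classify all extensions of their fragment by sets of linear constraints. Each extension is either \NExp-complete or undecidable, and a simple syntactic criterion tells which. The decidable extensions admit strict inequalities, gap constraints, arbitrary linear disequations and congruences, and any one of three families of additive constraints. Decidability persists when gap widths are given by nonnegative existentially quantified constants, but the problem is then \NNExp-complete. As a consequence, the dichotomy fails for arbitrary Presburger-definable constraints.
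\end{abstract}

\section{Introduction}

Satisfiability of function-free $\exists^*\forall^*$-sentences, the Bernays--Sch\"onfinkel--Ramsey (BSR) fragment, is \NExp-complete~\cite{Ramsey,Lewis}. In the presence of linear integer arithmetic, a single uninterpreted unary predicate already causes undecidability~\cite{Downey,Halpern}, even for universal sentences~\cite{HVWb}. Horbach, Voigt, and Weidenbach~\cite{HVW} obtained a decidable combination, called \BsrSli, by admitting only comparisons between ground terms, comparisons of a variable with a ground term, and the constraints $x\le y$ and $x=y$. Similar restrictions appear in the array property fragment~\cite{BMS} and in the work of Ge and de Moura~\cite{GM}.

We determine exactly which linear constraints can be added to \BsrSli. One can always add gap constraints $x+b\le y$ with $b\ge0$, which include $x<y$, together with all linear disequations and congruences. On top of these, one can add one of the following families:
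\begin{itemize}[noitemsep]
\item all inequalities $a_1x_1+\dots+a_nx_n\le b$ with positive coefficients, or
\item all inequalities $a_1x_1+\dots+a_nx_n\ge b$ with positive coefficients, or
\item for one integer $b_0$, the constraints $x+y=b_0$, $x+y\le b$, and $x+y\ge b'$, where $b\le b_0\le b'$.
\end{itemize}
In each case satisfiability is \NExp-complete, as it is without arithmetic. Every set of linear constraints that does not fit this description, after an obvious normalization, leads to undecidability.

The instantiation method of~\cite{HVW} does not extend even to $x<y$. Consider the clauses
\[
\begin{array}{r@{\;\;\to\;\;}l}
c\le x<y<z\le d & Q(x,y)\vee Q(y,z),\\
c\le x<y<z\le d & \neg Q(x,y)\vee\neg Q(y,z),
\end{array}
\]
where $c,d$ are existentially quantified. They can be satisfied on four points. On five points $1,\dots,5$ they cannot, since $Q$ would have to alternate along the odd cycle $(1,2)$, $(2,3)$, $(3,4)$, $(4,5)$, $(2,4)$. The clauses therefore express $d-c\le3$. So they count integers that no ground term names, and satisfiability depends on the distances between the constants as well as on their order. Our decision procedure first bounds these distances. It then instantiates variables with an interval and with finitely many widely separated points outside it.

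The closest earlier result beyond~\cite{HVW} is due to Voigt~\cite{Voigt,VoigtThesis}, who admits strict inequalities over a dense domain and uses Ramsey's theorem to obtain uniform models. We adopt that idea, which goes back to~\cite{Ramsey} and also underlies~\cite{KKOT}. Over a dense domain the counting effect just described does not arise. Over the integers, Revesz showed that Datalog programs can be evaluated in closed form with gap constraints~\cite{Revesz93}, and with positive linear, negative linear, or half-addition constraints~\cite{Revesz98}. These last three classes anticipate our three families. His results concern least models of Horn clauses with numerical constants, whereas we treat arbitrary clauses with existentially quantified constants. Undecidability for several particular forms of constraints over the reals, with all comparison relations available, was shown in~\cite{VW}. For unary predicates the boundary is different, see~\cite{BFV}. We are not aware of an earlier classification, nor of an earlier decidability proof for \BsrSli\ with $x<y$.

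Section~\ref{sec:class} states the classification and proves its negative half. Section~\ref{sec:tame} proves the positive half in a stronger form, in which right-hand sides and gap widths may contain existentially quantified constants. In Section~\ref{sec:symbolic} we show that such symbolic gaps raise the complexity by exactly one exponential, and that the dichotomy does not extend to compound constraints. Section~\ref{sec:discussion} lists what remains open. Four technical proofs are outlined in the main text and given completely in the appendix.

\section{Preliminaries}

We use the hierarchic setting of~\cite{HVW}. There is a \emph{base sort}, always interpreted by $\Int$, and a \emph{free sort}, interpreted by any nonempty set. \emph{Ground terms} are formed from integers, written in binary, and uninterpreted base-sort constants (\emph{Skolem constants}) using $+$ and $-$. A \emph{constraint} has the form
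\[
a_1x_1+\dots+a_nx_n\;\triangleleft\;t ,
\]
where $n\ge0$, the $x_i$ are distinct base-sort variables, the $a_i$ are nonzero integers, and $t$ is ground. The relation $\triangleleft$ is one of $<,\le,=,\neq,\ge,>$, or $\equiv_m$ or $\not\equiv_m$ for an integer $m\ge1$. In the last two cases we speak of a \emph{congruence}. We move summands between the two sides freely.

\begin{definition}[\BsrLia\ and \BsrC]
A \emph{\BsrLia\ clause} is an expression $\Lambda\,\|\,\Gamma\to\Delta$, where $\Lambda$ is a multiset of constraints and $\Gamma,\Delta$ are multisets of \emph{free atoms}. A free atom is either an equation between free-sort variables or constants, or an uninterpreted predicate applied to variables and free-sort constants. The clause stands for the universal closure of $(\bigwedge\Lambda\wedge\bigwedge\Gamma)\to\bigvee\Delta$. An empty $\Delta$ is written $\Box$.

In a \emph{\BsrSli\ clause} all constraints have the form $s\triangleleft t$, $x\triangleleft t$, $x\le y$, or $x=y$, with $s,t$ ground and ${\triangleleft}\in\{<,\le,=,\neq,\ge,>\}$.

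A \emph{constraint language} $\cC$ is a finite or infinite set of constraints without Skolem constants. A \emph{\BsrC\ clause} may contain the constraints of \BsrSli\ and, up to renaming of variables, those of $\cC$.
\end{definition}

Since $x=y$ and $x=t$ are available, variables in a constraint from $\cC$ can in effect be identified or replaced by ground terms. Clause sets $N$ are finite, and $|N|$ denotes the length of $N$. For infinite $\cC$ we take it as given that the input belongs to \BsrC.

A constraint language is in \emph{normal form} if it contains no strict inequalities and the coefficients of each non-ground equation or inequality have greatest common divisor~$1$. Any constraint can be replaced by an equivalent one of this form: make it non-strict, divide by the greatest common divisor, and round the right-hand side of an inequality. An equation without integer solutions becomes $0=1$.

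Our lower bounds use domino systems $\cD=\langle D,D_h,D_v\rangle$, where $D$ is finite and $D_h,D_v\subseteq D^2$. A \emph{tiling of the $s$-torus} is a map $\tau:(\Int/s\Int)^2\to D$ such that $\langle\tau(i,j),\tau(i+1,j)\rangle\in D_h$ and $\langle\tau(i,j),\tau(i,j+1)\rangle\in D_v$ for all $i,j$.

\begin{proposition}[Domino Problems]\label{prop:domino}\
\begin{enumerate}[label=(\alph*),noitemsep]
\item It is undecidable whether a given domino system tiles the $s$-torus for some $s\ge1$ (\cite{GK}, see also \cite[Theorem~3.1.7]{BGG}).
\item Given $\cD$, a number $m$ in unary, and $e_0,\dots,e_{n-1}\in D$ with $n\le m$, it is \NNExp-hard to decide whether the $2^{2^m}$-torus has a tiling with $\tau(i,0)=e_i$ for all $i<n$ (\cite[Theorem~6.1.2]{BGG}, applied to a doubly exponential time bound).
\end{enumerate}
\end{proposition}

\section{Classification of Constraint Languages}\label{sec:class}

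\begin{definition}[Tame Constraint Languages]\label{def:tamelang}
Let $\cC$ be in normal form. A constraint in $\cC$ is \emph{neutral} if it has at most one variable, is a disequation or a congruence, is $x=y$, or is a \emph{gap constraint} $x+b\le y$ with $b\ge0$. We call $\cC$ \emph{tame} if one of the following conditions holds.
\begin{enumerate}[noitemsep]
\item[(P)] Every non-neutral constraint is a \emph{packing constraint} $\sum_ia_ix_i\le b$ with all $a_i>0$.
\item[(C)] Every non-neutral constraint is a \emph{covering constraint} $\sum_ia_ix_i\ge b$ with all $a_i>0$.
\item[(R)] There is an integer $b_0$ such that every non-neutral constraint is the \emph{reflection} $x+y=b_0$, or $x+y\le b$ with $b\le b_0$, or $x+y\ge b$ with $b\ge b_0$.
\end{enumerate}
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\cC$ be a constraint language in normal form. If $\cC$ is tame, satisfiability of \BsrC\ clause sets is \NExp-complete. Otherwise it is undecidable, even without the free sort, with two Skolem constants, and with predicates of arity at most two.
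\end{theorem}

The decidability theorem of~\cite{HVW} corresponds to $\cC=\emptyset$.

\begin{example}
The following two languages are tame:
\[
\{x+1\le y,\;\; x+y\neq z,\;\; 2x+3y+z\le7\},\qquad \{x+1\le y,\;\; x+y=0,\;\; x+y\ge5\}.
\]
None of $\{y\le x+1\}$, $\{2x\le y\}$, $\{x+y\le z\}$, and $\{x+y\le1,\;x+y\ge0\}$ is tame. \qed
\end{example}

The rest of this section proves the undecidability claim.

\subsection{Encoding of Tilings}

A relation on $\Int$ is \emph{$\cC$-definable} if it is given by an existentially quantified conjunction of \BsrC\ constraints without Skolem constants. Such a relation may be used in the constraint part of a clause, because its quantified variables become ordinary clause variables there.

We do not need to define the successor relation exactly. It suffices to have a relation that permits steps of length one and limits the length of all steps.

\begin{definition}[Slope Relations]
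A relation $E\subseteq\Int^2$ is a \emph{slope relation} if there are rationals $\lambda>0$ and $\kappa\le\kappa'$, with $\lambda\neq1$ or $\kappa\ge1$, such that
\[
y\le\lambda x+\kappa\;\Longrightarrow\;E(x,y)\;\Longrightarrow\;y\le\lambda x+\kappa' .
\]
\end{definition}

\begin{lemma}\label{lem:slope}
If a slope relation $E$ is $\cC$-definable, then satisfiability for \BsrC\ is undecidable, even under the restrictions in Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
The set $J:=\{x\in\Int\mid x+1\le\lambda x+\kappa\}$ is an interval on which $E(x,x+1)$ holds. It is unbounded above if $\lambda\ge1$ and unbounded below if $\lambda<1$.

Given $\cD$, we use Skolem constants $c,d$, a unary predicate $P$, and binary predicates $Q_e$ for $e\in D$. Ground clauses state $c\le d$ and, after clearing denominators, $c,d\in J$. Further clauses state the following for all $x,x',y\in[c,d]$.
\begin{enumerate}[label=(\roman*),noitemsep]
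\item Exactly one $Q_e(x,y)$ holds. We write $\tau(x,y)$ for this $e$.
\item If $x\le x'$, $E(x,x')$, and $P(x)\leftrightarrow P(x')$, then $\tau(x,y)=\tau(x',y)$ and $\tau(y,x)=\tau(y,x')$.
\item If $x\le x'$, $E(x,x')$, and $P(x)\leftrightarrow\neg P(x')$, then $\langle\tau(x,y),\tau(x',y)\rangle\in D_h$ and $\langle\tau(y,x),\tau(y,x')\rangle\in D_v$.
\item $\langle\tau(d,y),\tau(c,y)\rangle\in D_h$ and $\langle\tau(y,d),\tau(y,c)\rangle\in D_v$.
\end{enumerate}
Since $E$ occurs only in premises, these conditions can be written as \BsrC\ clauses.

Consider a model. Split $[c,d]$ into the maximal intervals on which $P$ is constant, and let $s$ be their number. By (ii) with $x'=x+1$, the map $\tau$ is constant on the product of any two such intervals. By (iii) and (iv), it induces a tiling of the $s$-torus.

Conversely, let $\tau_0$ tile the $s$-torus. Choose $r_0<\dots<r_s$ in $J$ with $\lambda r_i+\kappa'<r_{i+1}$ for all $i<s$. This can be done from left to right if $\lambda\ge1$, and from right to left if $\lambda<1$. Put $c:=r_0$, $d:=r_s-1$, and $J_i:=[r_i,r_{i+1}-1]$ for $i<s$. Let $P$ hold on $J_i$ exactly for even $i$, and let $\tau$ have the value $\tau_0(i,j)$ on $J_i\times J_j$. Suppose $x\in J_i$, $x\le x'\le d$, and $E(x,x')$. If $i=s-1$, then $x'\in J_i$. Otherwise $x'<\lambda r_{i+1}+\kappa'<r_{i+2}$, so $x'\in J_i\cup J_{i+1}$. Hence (i)--(iv) hold, and Proposition~\ref{prop:domino}(a) gives the claim.
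\end{proof}

\subsection{Languages That Are Not Tame}

\begin{lemma}\label{lem:wild}
If $\cC$ is in normal form and no slope relation is $\cC$-definable, then $\cC$ is tame.
\end{lemma}
\begin{proof}
Let $\cC'$ consist of the inequalities in $\cC$ with at least two variables, together with $\ell\le b$ and $-\ell\le-b$ for every equation $\ell=b$ in $\cC$ with at least two variables.

\emph{Approximate definitions.} For every $\ell\le b$ in $\cC'$ there are a $\cC$-definable relation $S$ and an \emph{error} $\varphi\ge0$ with
\[
\ell(\bar x)\le b-\varphi\;\Longrightarrow\;S(\bar x)\;\Longrightarrow\;\ell(\bar x)\le b ,
\]
where $\varphi=0$ if all coefficients are $\pm1$. This needs proof only if the inequality comes from an equation. Let $S(\bar x)$ say that there is $\bar x'$ with $\ell(\bar x')=b$, with $x_i\le x_i'$ whenever the coefficient $a_i$ is positive, and with $x_i'\le x_i$ whenever it is negative. Then $S(\bar x)$ holds if and only if $b-\ell(\bar x)$ is a nonnegative integer combination of the $|a_i|$. As their greatest common divisor is $1$, every sufficiently large integer is such a combination.

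We may fix all but two variables of $S$ to integers. The error is unchanged. If at least one variable is fixed, the resulting right-hand side can be made arbitrarily large or arbitrarily small.

\emph{Coefficients of both signs.} Suppose an inequality in $\cC'$ has coefficients of both signs. Fixing variables yields $ay\le a'x+b$ with $a,a'>0$. Its approximate definition has $\lambda=a'/a$ and $\kappa=(b-\varphi)/a$. Since it is not a slope relation, we have $a=a'$ and $\kappa<1$, however the variables were fixed. So there is no third variable. It follows that $a=a'=1$, $\varphi=0$, and $b\le0$. The inequality is thus a gap constraint. An equation with coefficients of both signs yields two gap constraints and must be $x=y$.

\emph{Coefficients of one sign.} An equation whose coefficients have one sign contributes both a packing and a covering constraint to $\cC'$. Hence (P) holds if $\cC'$ has no covering constraint, and (C) holds if $\cC'$ has no packing constraint. Otherwise take any packing constraint and any covering constraint from $\cC'$. Fix variables to obtain
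\[
ay+ez\le b\qquad\text{and}\qquad a'x+e'z\ge b'
\]
with positive coefficients and with errors $\varphi$ and $\varphi'$. Let $E(x,y)$ say that some $z$ satisfies both approximate definitions, and put
\[
\lambda:=\frac{a'e}{ae'},\qquad \kappa':=\frac ba-\frac{eb'}{ae'},\qquad \kappa:=\kappa'-\frac{\varphi}{a}-\frac{e(\varphi'+e'-1)}{ae'} .
\]
Eliminating $z$ shows that $E(x,y)$ implies $y\le\lambda x+\kappa'$. The choice $z:=\lceil(b'+\varphi'-a'x)/e'\rceil$ shows that $y\le\lambda x+\kappa$ implies $E(x,y)$. As $E$ is not a slope relation, we get $\lambda=1$ and $\kappa<1$.

The second condition again excludes third variables. The first gives $a'e=ae'$. Exchanging the two variables of the packing constraint also gives $a'a=ee'$. Thus $a=e$ and $a'=e'$, so all four coefficients are $1$ and both errors vanish. Now $\kappa=b-b'<1$ means $b\le b'$.

We have shown that all packing constraints in $\cC'$ have the form $x+y\le b$, that all covering constraints have the form $x+y\ge b'$, and that always $b\le b'$. So (R) holds with the largest such $b$ as $b_0$.
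\end{proof}

\section{Instantiation for Tame Clause Sets}\label{sec:tame}

We prove decidability for a class that also admits Skolem constants in the new constraints.

\begin{definition}[Tame Clause Sets]\label{def:tameset}
Let $N$ be a \BsrLia\ clause set. Its \emph{basic} constraints are
\begin{enumerate}[label=(\roman*),noitemsep]
\item ground constraints and \emph{bounds} $x\le t$ and $x\ge t$,
\item disequations and congruences, and
\item \emph{gaps} $x+w\le y$, where the \emph{width} $w$ is a nonnegative integer, or another ground term for which $N$ contains the clause $w<0\,\|\to\Box$. In the latter case $w$ is called \emph{symbolic}.
\end{enumerate}
We call $N$ \emph{tame} if all its other constraints have the same one of the following three forms:
\begin{enumerate}[noitemsep]
\item[(P)] $\sum_ia_ix_i\le t$ with all $a_i>0$,
\item[(C)] $\sum_ia_ix_i\ge t$ with all $a_i>0$,
\item[(R)] $x+y=t_0$, for one ground term $t_0$ common to all of them.
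\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:upper}
Satisfiability of a tame clause set $N$ with $\nu$ distinct symbolic widths can be decided nondeterministically in time $2^{|N|^{O(\nu+1)}}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:upper}]
Undecidability follows from Lemmas~\ref{lem:slope} and~\ref{lem:wild}, and \NExp-hardness holds already for BSR~\cite{Lewis}. Let $\cC$ be tame. Neutral constraints and \BsrSli\ constraints are conjunctions of at most two basic ones. In case (R) we use a fresh variable $x'$ to replace $x+y\le b$ by $x+x'=b_0$, $y+(b_0-b)\le x'$, and $x+y\ge b$ by $x+x'=b_0$, $x'+(b-b_0)\le y$. The result is an equivalent tame clause set of polynomial length with $\nu=0$.
\end{proof}

The proof of Theorem~\ref{thm:upper} has two parts. Section~\ref{sec:inst} gives a finite test for satisfiability when the values of the Skolem constants are known. Section~\ref{sec:small} bounds these values.

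Fix a tame clause set $N$. Replacing every variable $x$ by $-x$ in all constraints preserves satisfiability and turns kind (C) into kind (P). So we assume that $N$ is of kind (P) or (R).

Let $N$ have $k-1$ Skolem constants. A \emph{valuation} is a vector $\gamma\in\Int^k$ with $\gamma_1=1$, whose other entries are the values of these constants. A \emph{form} is a homogeneous linear function in $k$ arguments with integer coefficients. Every ground term $t$ is then a form, with value $t(\gamma)$. We write $\norm{f}_1$ for the sum of the absolute values of the coefficients of $f$, and $\norm\gamma$ for $\max_i|\gamma_i|$.

Fix an integer $A\ge\max(3,k)$ that is a multiple of all moduli in $N$ and satisfies $\sum_i|a_i|\le A$ and $\norm t_1\le A$ for every constraint $\sum_ia_ix_i\triangleleft t$ in $N$. We can choose $A$ with $\log A$ polynomial in $|N|$.

\begin{definition}[Models over Subsets and Morphisms]
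For $X\subseteq\Int$, a \emph{$\gamma$-model over $X$} interprets the free sort, its constants, and the predicates so that all clauses of $N$ hold when base-sort variables range over $X$ and ground terms are evaluated at $\gamma$. A valuation $\gamma$ is \emph{feasible} if there is a $\gamma$-model over $\Int$. It is \emph{admissible} if $w(\gamma)\ge0$ for all widths $w$.

For valuations $\alpha,\gamma$, an \emph{$(\alpha,\gamma)$-morphism} is a map $h:X\to Y$ between sets of integers such that
\[
\textstyle\sum_ia_ir_i\triangleleft t(\alpha)\quad\Longrightarrow\quad\sum_ia_ih(r_i)\triangleleft t(\gamma)
\]
for all $r_i\in X$ and all constraints $\sum_ia_ix_i\triangleleft t$ in $N$, including the ground ones.
\end{definition}

Feasible valuations are admissible. As all clauses are universal, we may restrict the free domain of any model to the values of the free-sort constants, or to one element if there are none.

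\begin{lemma}\label{lem:pull}
If there are an $(\alpha,\gamma)$-morphism $h:X\to Y$ and a $\gamma$-model over $Y$, then there is an $\alpha$-model over $X$.
\end{lemma}
\begin{proof}
Keep the free sort. Let a predicate hold of a tuple if it holds in the given model after $h$ is applied to the integer arguments. If an assignment falsified a clause in the new interpretation, its image under $h$ would falsify that clause in the given one.
\end{proof}

\subsection{Instantiation with Sparse Sets}\label{sec:inst}

The idea is to keep a central interval as it is and to move all other integers very far apart. Among widely separated numbers, a linear constraint can detect only their order and a bounded amount of local information.

\begin{definition}[Sparse Sets and Types]
Let $J\subseteq\Int$ be finite and nonempty. An integer $B$ is \emph{large for $J$ and $\gamma$} if it is a multiple of $A$ and $B>A\,(\max_{\rho\in J}|\rho|+\norm\gamma+1)$. For such $B$ put
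\[
T(J,B):=J+\{0,\pm B,\pm B^2,\dots\}.
\]
Each element is uniquely of the form $\rho+\varepsilon B^j$ with \emph{offset} $\rho\in J$, \emph{sign} $\varepsilon\in\{-1,0,1\}$, and \emph{exponent} $j\ge0$, where $j=0$ exactly if $\varepsilon=0$. The \emph{type} of a tuple over $T(J,B)$ consists of the offsets and signs of its entries and the order relations, including equalities, between their exponents.
\end{definition}

\begin{lemma}\label{lem:sparse}
Let $B$ be large for $J$ and $\gamma$. Consider a constraint $\sum_ia_ix_i\triangleleft t$ in $N$ and elements $r_i=\rho_i+\varepsilon_iB^{j_i}$ of $T(J,B)$. For $j\ge1$ put $\beta_j:=\sum_{i:\,j_i=j}a_i\varepsilon_i$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If the constraint is a congruence or all these $\beta_j$ vanish, then under $\gamma$ it holds of $\bar r$ exactly if it holds of $\bar\rho$.
\item If some $\beta_j$ is nonzero, then $\sum_ia_ir_i-t(\gamma)$ has the sign of the last nonzero one, the \emph{leading coefficient}.
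\end{enumerate}
In particular, tuples of the same type satisfy the same constraints.
\end{lemma}
\begin{proof}
We have $\sum_ia_ir_i-t(\gamma)=\beta_0+\sum_{j\ge1}\beta_jB^j$ with $\beta_0:=\sum_ia_i\rho_i-t(\gamma)$. All moduli divide $B$, and $\sum_{j\ge0}|\beta_j|<B$.
\end{proof}

\begin{definition}[Core Interval and Projection]
Let $\gamma$ be a valuation and $K:=A\norm\gamma$. The \emph{core} is
\[
I_\gamma:=[-K,\,(A+1)K]\ \text{ for kind (P)},\qquad I_\gamma:=[-2K,\,2K+t_0(\gamma)]\ \text{ for kind (R)}.
\]
For $B$ large for $I_\gamma$ and $\gamma$, define $\pi:\Int\to T(I_\gamma,B)$ by
\[
\pi(r):=\begin{cases}
r&\text{if $r\in I_\gamma$,}\\
(r\bmod A)+B^{2r}&\text{if $r>\max I_\gamma$,}\\
(r\bmod A)-B^{2(A+1)|r|+1}&\text{if $r<\min I_\gamma$, for kind (P),}\\
t_0(\gamma)-\pi(t_0(\gamma)-r)&\text{if $r<\min I_\gamma$, for kind (R).}
\end{cases}
\]
\end{definition}

The core contains $[-K,K]$, and hence the residues $0,\dots,A-1$ and the values of all right-hand sides in $N$. For kind (R) it is symmetric under $r\mapsto t_0(\gamma)-r$. So $\pi$ is well defined and all its offsets lie in $I_\gamma$.

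\begin{lemma}\label{lem:proj}
If $\gamma$ is admissible, then $\pi$ is a $(\gamma,\gamma)$-morphism.
\end{lemma}
\begin{proof}[Proof sketch]
The map preserves order and residues, and it only increases distances. In a disequation the displacements $\pi(r)-r$ either cancel exactly or leave a nonzero leading coefficient. In a true packing constraint with an argument outside the core, the least argument is negative and receives the largest exponent. See Appendix~\ref{app:inst}.
\end{proof}

Let $v\ge1$ bound the arities of the predicates and the number of variables in any clause of $N$. Let $T_v$ be the finite set of elements of $T(I_\gamma,B)$ with exponent at most $v$. A model is \emph{uniform} if the truth of each atom depends only on the predicate, the free-sort arguments, and the type of the tuple of integer arguments.

\begin{lemma}[Finite Instantiation]\label{lem:finite}
An admissible valuation $\gamma$ is feasible if and only if there is a uniform $\gamma$-model over $T_v$.
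\end{lemma}
\begin{proof}
Write $T:=T(I_\gamma,B)$. Every tuple over $T$ of length at most $v$ has the type of some tuple over $T_v$. So a uniform model over $T_v$ extends to a uniform interpretation over $T$. This is a model, since by Lemma~\ref{lem:sparse} the truth of a clause instance depends on its integer values only through their type. Lemmas~\ref{lem:pull} and~\ref{lem:proj} now give a $\gamma$-model over $\Int$.

Conversely, let $\cA$ be a $\gamma$-model over $\Int$ with finite free domain. For a set $U=\{j_1<\dots<j_v\}$ of positive integers, let $h_U:T_v\to T$ replace each positive exponent $i$ by $j_i$. It preserves types and is therefore a morphism. Let $\cA_U$ be the model over $T_v$ constructed from $\cA$ and $h_U$ in Lemma~\ref{lem:pull}. There are only finitely many possibilities for $\cA_U$. By Ramsey's theorem there is an infinite set $W$ such that $\cA_U$ is the same for all $v$-element sets $U\subseteq W$.

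This common model is uniform. Let $\bar r,\bar r'$ over $T_v$ have the same type, with positive exponents $i_1<\dots<i_q$ and $i'_1<\dots<i'_q$. Choose $q$ elements of $W$ such that at least $v$ elements of $W$ lie before the first and between any two of them. Complete them to $v$-element sets $U,U'\subseteq W$ in which they have ranks $i_1,\dots,i_q$ and $i'_1,\dots,i'_q$, respectively. Then $h_U(\bar r)=h_{U'}(\bar r')$, so $\cA_U=\cA_{U'}$ treats $\bar r$ and $\bar r'$ alike.
\end{proof}

\begin{remark}
The offset, sign, and exponent of $\pi(r)$ are Presburger-definable functions of $r$. Hence every satisfiable tame clause set has a model with finite free domain in which, for fixed free-sort arguments, all predicates are Presburger-definable.
\end{remark}

\subsection{Small Values for Skolem Constants}\label{sec:small}

To replace a large feasible valuation $\gamma$ by a smaller one $\alpha$, we stretch the integers so that the ground terms move from their $\alpha$-values to their $\gamma$-values. It is enough to do this on the core.

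\begin{lemma}\label{lem:extend}
Let $\gamma$ be feasible and $\alpha$ admissible. If there is an $(\alpha,\gamma)$-morphism $h:I_\alpha\to\Int$, then $\alpha$ is feasible.
\end{lemma}
\begin{proof}
Choose $B$ large both for $I_\alpha$ and $\alpha$ and for $h(I_\alpha)$ and $\gamma$. The map $\rho+\varepsilon B^j\mapsto h(\rho)+\varepsilon B^j$ on $T(I_\alpha,B)$ leaves the coefficients $\beta_j$ with $j\ge1$ unchanged. By Lemma~\ref{lem:sparse} it is an $(\alpha,\gamma)$-morphism. Compose it with the projection $\pi$ for $\alpha$ and apply Lemma~\ref{lem:pull}.
\end{proof}

The next lemma supplies $\alpha$. It is a variant of the usual argument for small solutions of integer programs (cf.~\cite{Schrijver}). Its second property is what allows us to preserve disequations. Signs are taken in $\{-1,0,1\}$.

\begin{lemma}[Splitting]\label{lem:split}
Let $\gamma$ be a valuation, and let $L\ge1$ and $H\ge\max(2,k)$ be integers. Then $\gamma=\alpha+\delta$ for a valuation $\alpha$ with $\norm\alpha\le LH^{5k^2}$ and a vector $\delta\in H\Int^k$ such that every form $f$ with $\norm f_1\le H$ satisfies the following.
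\begin{enumerate}[label=(\alph*),noitemsep]
\item $f(\alpha)$ and $f(\gamma)$ have the same sign.
\item Either $f(\delta)=0$, or $f(\delta)$ also has this sign and $|f(\delta)|>L+H\norm\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof sketch]
The forms $f$ cut $\mathbb{R}^k$ into cones. Write $\gamma$ as a positive combination of at most $k$ extreme rays of its cone. The multipliers fall into small ones and much larger ones, and $\delta$ takes almost all of the larger ones. See Appendix~\ref{app:small}.
\end{proof}

\begin{lemma}[Stretching]\label{lem:stretch}
Let $\gamma$ be feasible. Let $L,R\ge1$ be integers such that every width $w$ satisfies $w(\gamma)\le L$ or $\norm\gamma\le R\,w(\gamma)$. Split $\gamma=\alpha+\delta$ by Lemma~\ref{lem:split} with $H:=10RA^4$. Then $\alpha$ is feasible.
\end{lemma}
\begin{proof}[Proof sketch]
Each $r\in I_\alpha$ is moved by the largest amount that a lower bound followed by a chain of gaps can demand. Widths of value at most $L$ do not change, and only $O(RA^2)$ of the other gaps fit into the core. So every displacement is the value of a small form at $\delta$, and Lemma~\ref{lem:split} applies. For kind (R) we average this map with its mirror image. See Appendix~\ref{app:small}.
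\end{proof}

We now go through the widths in order of size, by an induction similar to Rackoff's for vector addition systems~\cite{Rackoff}.

\begin{lemma}\label{lem:small}
If $N$ is satisfiable, it has a feasible valuation $\gamma$ with $\log\norm\gamma\le|N|^{O(\nu+1)}$.
\end{lemma}
\begin{proof}
Choose a feasible $\gamma$ with $\sum_i|\gamma_i|$ minimal. In the situation of Lemma~\ref{lem:stretch} we have $|\gamma_i|=|\alpha_i|+|\delta_i|$, by Lemma~\ref{lem:split} for the coordinate forms. Minimality forces $\delta=0$. Hence
\begin{equation}\label{eq:min}
\norm\gamma\le L\,(10RA^4)^{5k^2}
\end{equation}
for all $L,R$ that satisfy the hypothesis of Lemma~\ref{lem:stretch}.

Let $u_1\ge\dots\ge u_\nu$ be the values of the symbolic widths at $\gamma$, and let $u_{\nu+1}:=0$. Put $L_j:=\max(u_j,A)$, $R_0:=1$, and $R_j:=(10R_{j-1}A^4)^{5k^2}$. We show $\norm\gamma\le R_jL_j$ by induction on $j=1,\dots,\nu+1$. A width $w$ with $w(\gamma)>L_j$ is symbolic, since integer widths are at most $A$. Its value is $u_i=L_i$ for some $i<j$. By induction, $\norm\gamma\le R_iL_i\le R_{j-1}w(\gamma)$. So \eqref{eq:min} applies to $L_j$ and $R_{j-1}$, which gives the claim.

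Thus $\norm\gamma\le AR_{\nu+1}$, where $\log R_{\nu+1}\le(\nu+1)(5k^2)^{\nu+1}\log(10A^4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Guess an admissible $\gamma$ within the bound of Lemma~\ref{lem:small}, and take the least $B$ that is large for $I_\gamma$ and $\gamma$. Then $T_v$ has $O(vA^2\norm\gamma)$ elements. Guess an interpretation over $T_v$ with at most $|N|$ free-sort elements, and check that it is uniform and satisfies all clause instances. This takes time $(|N|A\norm\gamma)^{O(|N|)}=2^{|N|^{O(\nu+1)}}$. The procedure is correct by Lemmas~\ref{lem:finite} and~\ref{lem:small}.
\end{proof}

\section{Symbolic Gaps and Compound Constraints}\label{sec:symbolic}

For any fixed number of symbolic widths, Theorem~\ref{thm:upper} gives membership in \NExp. Without a limit on that number it gives a doubly exponential bound, and this cannot be improved.

\begin{theorem}\label{thm:symbolic}
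Satisfiability of tame clause sets is \NNExp-complete. Ground constraints, bounds, and gaps suffice for hardness.
\end{theorem}
\begin{proof}
Membership follows from Theorem~\ref{thm:upper}. For hardness we reduce the problem in Proposition~\ref{prop:domino}(b). Put $s:=2^{2^m}$.

\emph{Bit formulas.} A \emph{bit formula} is built from free atoms and tests $u=1$ by Boolean connectives and by quantifiers ranging over $\{0,1\}$. For a bit formula $\psi$, the universal closure of $\bigwedge\Lambda\to\psi$ can be expressed by a clause set of polynomial length. To this end, name every subformula by a fresh predicate of its free variables, and define a quantified subformula by the conjunction or disjunction of two instances of the predicate that names its body. Apart from $\Lambda$, only bounds are needed.

For $0\le i\le m$ we use a predicate $S_i(x,u_1,\dots,u_i)$. It represents a function $\sigma_i:\Int\to[0,2^{2^i}-1]$ by giving the binary digit of $\sigma_i(x)$ at position $\bar u\in\{0,1\}^i$. Positions are compared lexicographically. The following bit formulas express $\sigma_i(x)<\sigma_i(y)$ and $\sigma_m(y)\equiv\sigma_m(x)+1\pmod s$:
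\begin{gather*}
\exists\bar u.\;\neg S_i(x,\bar u)\wedge S_i(y,\bar u)\wedge\forall\bar u'>\bar u.\,\bigl(S_i(x,\bar u')\leftrightarrow S_i(y,\bar u')\bigr),\\
\forall\bar u.\;\bigl(S_m(x,\bar u)\leftrightarrow\neg S_m(y,\bar u)\bigr)\leftrightarrow\forall\bar u'<\bar u.\;S_m(x,\bar u').
\end{gather*}

\emph{An interval of length $s$.} Take Skolem constants $c_0,\dots,c_m$ and $w_0,\dots,w_{m-1}$. Ground clauses state $c_0\ge1$, $w_i\ge0$, $c_{i+1}=c_i+w_i$, and $c_m<2c_0$. We add
\begin{align}
0\le x\;\wedge\;x+w_i\le y\;\wedge\;y\le c_i-1\;&\to\;\sigma_i(x)<\sigma_i(y)\qquad(i<m),\label{eq:count}\\
0\le x\;\wedge\;x+1\le y\;\wedge\;y\le2c_0-1\;&\to\;\sigma_m(x)<\sigma_m(y).\label{eq:ruler}
\end{align}
If $2^{2^i}w_i<c_i$, then \eqref{eq:count} fails, because $\sigma_i$ cannot increase strictly along $0,w_i,\dots,2^{2^i}w_i$. Otherwise \eqref{eq:count} is satisfied by $\sigma_i(x):=\lfloor x/w_i\rfloor$ on $[0,c_i-1]$. Every model therefore has $c_{i+1}\ge(1+2^{-2^i})c_i$, and so
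\[
2c_0-1\;\ge\;c_m\;\ge\;c_0\prod_{i<m}\bigl(1+2^{-2^i}\bigr)\;=\;2c_0\,(1-1/s).
\]
This gives $2c_0\ge s$. Now \eqref{eq:ruler} forces $2c_0=s$ and $\sigma_m(x)=x$ on $[0,s-1]$. Conversely, all these conditions can be met, using the integers $c_i:=s\,(1-2^{-2^i})$ and $w_i:=c_{i+1}-c_i=2^{-2^i}c_i$.

\emph{The tiling.} In every model, a bit formula now defines the cyclic successor relation on $[0,2c_0-1]=[0,s-1]$. Using binary predicates $Q_e$, we state that each pair from this interval carries exactly one tile, that horizontal and vertical successors respect $D_h$ and $D_v$, and that $Q_{e_i}(i,0)$ holds for $i<n$. The resulting tame clause set is computable in polynomial time, and it is satisfiable exactly if the required tiling exists.
\end{proof}

It is natural to ask whether the dichotomy of Theorem~\ref{thm:main} holds for all Presburger-definable relations in place of single linear constraints. It fails already for a conjunction of three inequalities. Let
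\[
\Sum(x,y,z)\;:\Longleftrightarrow\;0\le x\;\wedge\;0\le y\;\wedge\;x+y\le z .
\]
Without the two sign conditions, this constraint leads to undecidability by Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sum}
If \BsrSli\ clauses may also contain $\Sum(x,y,z)$ in their constraint part, satisfiability is \NNExp-complete. By the nondeterministic time hierarchy theorem, it is thus decidable but not in \NExp.
\end{theorem}
\begin{proof}[Proof sketch]
$\Sum$ expresses the gaps in \eqref{eq:count} and \eqref{eq:ruler}. For the upper bound we treat every nonnegative bound as a width and make the stretching map superadditive on the nonnegative integers. See Appendix~\ref{app:sum}.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} settles decidability and complexity for every extension of \BsrSli\ by linear constraints. In the decidable cases, the procedure consists of instantiating the integer variables with a finite set and identifying ground atoms of the same type. We have aimed at the optimal complexity class and have not tried to minimize the number of instances. It remains to be seen how far the filtering of instantiation points in~\cite{HVW} carries over.

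The undecidability proof uses Skolem constants, non-Horn clauses, and binary predicates, and the boundary can move when one of these is given up. For example, without Skolem constants the language $\{y\le x+1\}$ is decidable, since clamping all integers to a sufficiently large interval is a morphism. We have not classified these restricted settings, and we make no claims about uninterpreted functions.

For arbitrary Presburger-definable constraints, Theorem~\ref{thm:sum} shows that at least two complexity classes occur on the decidable side. Which of these more general languages are decidable is left open.

\appendix
\section{Appendix}

\subsection{Details Concerning Section~\ref{sec:inst}}\label{app:inst}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Consider a constraint that holds of $\bar r$ under $\gamma$. Ground constraints are unaffected by $\pi$. Congruences are preserved because $\pi(r)\equiv r\pmod A$ for all $r$. In the remaining cases we apply Lemma~\ref{lem:sparse} to $\pi(\bar r)$.
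\begin{description}
\item[Bounds.] Let $r\le t(\gamma)$. Then $r$ is not above the core. Either $\pi(r)=r$, or $r$ is below the core and the leading coefficient is negative. Lower bounds are symmetric.

\item[Gaps.] Let $r+w(\gamma)\le r'$. By admissibility, $r\le r'$. If $r=r'$ or both lie in the core, then $\pi(r')-\pi(r)=r'-r$. Otherwise the summand $\varepsilon B^j$ of $\pi(r)$ is strictly smaller than that of $\pi(r')$. So $\pi(r)-\pi(r')+w(\gamma)$ has a negative leading coefficient.

\item[Disequations.] If some $\beta_j$ with $j\ge1$ is nonzero, the disequation holds of $\pi(\bar r)$. Suppose they all vanish. For every exponent $j\ge1$ there is an integer $e_j$ such that $\pi(r)-r=\varepsilon e_j$ whenever $\pi(r)$ has exponent $j$ and sign $\varepsilon$. Indeed, for kind (P) at most one $r$ receives a given positive exponent. For kind (R) only a pair $r$ and $t_0(\gamma)-r$ can receive it, and their displacements are opposite. Hence
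\[
\textstyle\sum_ia_i\bigl(\pi(r_i)-r_i\bigr)=\sum_{j\ge1}\beta_je_j=0 ,
\]
and the disequation is preserved.

\item[Kind (P).] Let $\sum_ia_ir_i\le t(\gamma)\le K$ with all $a_i>0$, and put $\mu:=\max(K,-\min_ir_i)$. All $r_i$ are at least $-\mu$, and therefore at most $K+A\mu\le(A+1)\mu$. If $\mu=K$, they all lie in the core and are fixed by $\pi$. Otherwise the least argument $-\mu$ is below the core. Its exponent $2(A+1)\mu+1$ exceeds that of every other value among the $r_i$, so the leading coefficient is negative.

\item[Kind (R).] By definition, $\pi(r)+\pi(t_0(\gamma)-r)=t_0(\gamma)$ for all $r$. \qedhere
\end{description}
\end{proof}

\subsection{Details Concerning Section~\ref{sec:small}}\label{app:small}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Consider the cone of all $z\in\mathbb{R}^k$ such that $f(z)\ge0$ for every form $f$ with $\norm f_1\le H$ and $f(\gamma)\ge0$. It contains $\gamma$, and every form with $\norm f_1\le H$ is nonnegative on all of it or nonpositive on all of it. In particular it lies in an orthant, so it is generated by its extreme rays.

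Each extreme ray lies in the common kernel of $k-1$ independent forms with $\norm f_1\le H$. By Cramer's rule it is generated by an integer vector whose entries are, up to sign, minors of their coefficient matrix. These have absolute value at most $H^{k-1}$. By Carath\'eodory's theorem,
\[
\gamma=\lambda_1p_1+\dots+\lambda_dp_d
\]
with $d\le k$, reals $\lambda_i>0$, and integer vectors $p_i$ in the cone with $\norm{p_i}\le H^{k-1}$.

Put $G:=H^{k+2}$. Among the $k+1$ disjoint intervals $(LHG^j,LHG^{j+1}]$ with $0\le j\le k$, one contains no $\lambda_i$. Call it $(\theta,G\theta]$. If $\lambda_i\le\theta$, let $n_i:=0$. Otherwise let $n_i$ be the greatest multiple of $H$ strictly below $\lambda_i$. In this case $n_i\ge G\theta$, since $G\theta$ is a multiple of $H$. In both cases $0<\lambda_i-n_i\le\theta$. Define
\[
\textstyle\delta:=\sum_in_ip_i\in H\Int^k,\qquad\alpha:=\gamma-\delta=\sum_i(\lambda_i-n_i)p_i .
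\]
Then $\norm\alpha\le k\theta H^{k-1}\le\theta H^k\le LH^{k^2+3k+1}\le LH^{5k^2}$.

Let $\norm f_1\le H$. Replacing $f$ by $-f$ if necessary, we may assume that all $f(p_i)$ are nonnegative integers. Each of $f(\alpha)$ and $f(\gamma)$ is positive if some $f(p_i)$ is positive, and zero otherwise. This proves (a). If $f(\delta)\neq0$, then $f(p_i)\ge1$ for some $i$ with $n_i\neq0$, and
\[
f(\delta)\ge G\theta=\theta H^{k+2}>L+\theta H^{k+1}\ge L+H\norm\alpha .
\]
This proves (b). Finally, for the first coordinate we obtain integers $\alpha_1>0$ and $\delta_1\ge0$ with sum $1$. So $\alpha_1=1$, and $\alpha$ is a valuation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stretch}]
By Lemma~\ref{lem:split}(a), $\alpha$ is admissible. By the same property and $\delta\in H\Int^k$, the valuations $\alpha$ and $\gamma$ satisfy the same ground constraints of $N$. Lemma~\ref{lem:split} also gives
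\begin{equation}\label{eq:sign}
\norm f_1\le H\ \text{ and }\ f(\alpha)\ge0\quad\Longrightarrow\quad f(\delta)\ge0 .
\end{equation}
By Lemma~\ref{lem:extend}, it suffices to construct an $(\alpha,\gamma)$-morphism on $I_\alpha$. Note that
\[
I_\alpha\subseteq\bigl[-2A\norm\alpha,\;2A^2\norm\alpha\bigr].
\]

\emph{Narrow and wide widths.} Call a width $w$ \emph{narrow} if $w(\gamma)\le L$, and \emph{wide} otherwise. A narrow width has $w(\delta)=0$, since otherwise $w(\gamma)\ge w(\delta)>L$. For a wide width, the forms $z\mapsto R\,w(z)\pm z_i$ are nonnegative at $\gamma$ by hypothesis. They have norm at most $RA+1\le H$, so they are nonnegative at $\alpha$. Thus $\norm\alpha\le R\,w(\alpha)$.

\emph{The displacement function.} For $r\in I_\alpha$ let $F_r$ be the set of all forms
\[
f=f_0+w_1+\dots+w_q\quad\text{with}\quad f(\alpha)\le r ,
\]
where $\norm{f_0}_1\le2A$, $q\ge0$, and the $w_i$ are wide widths, not necessarily distinct. The set $F_r$ is nonempty, because some $f_0$ has the value $-2A\norm\alpha$ at $\alpha$. For $f\in F_r$ we have
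\[
q\norm\alpha/R\le r-f_0(\alpha)\le(2A^2+2A)\norm\alpha .
\]
So $q\le3RA^2$ and $\norm f_1\le2A+3RA^3\le4RA^3$. In particular $F_r$ is finite, and we can define
\[
g(r):=\max\{f(\delta)\mid f\in F_r\}.
\]
The following hold for all arguments in $I_\alpha$, all forms $t$ with $\norm t_1\le2A$, all positive integers $a_i$ with sum at most $A$, and all widths $w$.
\begin{enumerate}[label=(g\arabic*)]
\item If $t(\alpha)\le r$, then $t(\delta)\le g(r)$. Indeed, $t\in F_r$.

\item If $\sum_ia_ir_i\le t(\alpha)$, then $\sum_ia_ig(r_i)\le t(\delta)$. To see this, choose $f_i\in F_{r_i}$ with $f_i(\delta)=g(r_i)$. The form $t-\sum_ia_if_i$ is nonnegative at $\alpha$ and has norm at most $2A+4RA^4\le H$. Now apply \eqref{eq:sign}.

\item If $r+w(\alpha)\le r'$, then $g(r)+w(\delta)\le g(r')$. For wide $w$ this holds because $f\in F_r$ implies $f+w\in F_{r'}$. For narrow $w$ it holds because $w(\delta)=0$ and $F_r\subseteq F_{r'}$.
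\end{enumerate}

\emph{The morphism.} For kind (P) put $g^*:=g$. For kind (R) put $g^*(r):=t_0(\delta)-g(t_0(\alpha)-r)$. Define
\[
h(r):=r+\tfrac12\bigl(g(r)+g^*(r)\bigr).
\]
In both cases $2(h(r)-r)=\phi_r(\delta)$ for some form $\phi_r$ with $\norm{\phi_r}_1\le8RA^3+A\le9RA^3$. As $2A$ divides $H$, the value $h(r)$ is an integer congruent to $r$ modulo $A$. Also $t(\gamma)\equiv t(\alpha)\pmod A$ for all $t$. So $h$ preserves congruences. We check the other constraints.
\begin{description}
\item[Kind (P).] Here $h(r)=r+g(r)$. Adding the premise and the conclusion in each of (g1)--(g3) shows that bounds, packing constraints, and gaps are preserved.

\item[Kind (R).] Let $\norm t_1\le A$. If $t(\alpha)\le r$, then $t_0(\alpha)-r\le(t_0-t)(\alpha)$, and (g2) yields $t(\delta)\le g^*(r)$. Likewise, if $r\le t(\alpha)$, then (g1) yields $g^*(r)\le t(\delta)$. Applying (g3) to $t_0(\alpha)-r'$ and $t_0(\alpha)-r$ shows that $g^*$ satisfies (g3). The inequalities for bounds and gaps thus hold for both $g$ and $g^*$, and hence for their average. So $h$ preserves bounds and gaps. It preserves the reflection because
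\[
h(r)+h(t_0(\alpha)-r)=t_0(\alpha)+t_0(\delta)=t_0(\gamma).
\]

\item[Disequations.] Let $\sum_ia_ir_i\neq t(\alpha)$. For both kinds we have
\[
\textstyle2\bigl(\sum_ia_ih(r_i)-t(\gamma)\bigr)=2\bigl(\sum_ia_ir_i-t(\alpha)\bigr)+\bigl(\sum_ia_i\phi_{r_i}-2t\bigr)(\delta).
\]
The first summand is nonzero and has absolute value at most $2(2A^3+A)\norm\alpha\le H\norm\alpha$. The form in the second summand has norm at most $9RA^4+2A\le H$. By Lemma~\ref{lem:split}(b), that summand is zero or exceeds $H\norm\alpha$ in absolute value. So the sum is nonzero. \qedhere
\end{description}
\end{proof}

\subsection{Details Concerning Section~\ref{sec:symbolic}}\label{app:sum}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
In the proof of Theorem~\ref{thm:symbolic}, every gap $x+w\le y$ has a nonnegative width and occurs together with $0\le x$. It can therefore be replaced by $z=w$, $\Sum(x,z,y)$ with a fresh variable $z$. This proves hardness.

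For membership we follow Section~\ref{sec:tame} for kind (P), and require morphisms to preserve $\Sum$ as a whole. Apart from $\Sum$, we may assume that $N$ contains only ground constraints, bounds, disequations $x\neq t$, and constraints $x\le y$. Lemmas~\ref{lem:pull} and~\ref{lem:split} are unchanged. Lemma~\ref{lem:sparse} applies to each conjunct of $\Sum$, so on a sparse set the truth of $\Sum$ depends only on types.

\emph{Lemma~\ref{lem:proj}.} Let $\Sum(r_1,r_2,r_3)$ hold. The map $\pi$ preserves nonnegativity. If $r_3$ lies in the core, then so do $r_1$ and $r_2$. If $r_3$ equals one of $r_1,r_2$, then the other is $0$, which is fixed by $\pi$. Otherwise $\pi(r_3)$ has positive sign and a larger exponent than $\pi(r_1)$ and $\pi(r_2)$. In all cases $\Sum$ is preserved. Lemma~\ref{lem:finite} follows as before.

\emph{Lemma~\ref{lem:extend}.} The map $\rho+\varepsilon B^j\mapsto h(\rho)+\varepsilon B^j$ is needed only on the image of $\pi$, where nonnegative elements have nonnegative offsets. Let $\Sum$ hold of three such elements. Their nonnegativity is preserved, like any bound. If $x+y-z\le0$ has a leading coefficient, that coefficient is unchanged. Otherwise $\Sum$ holds of the offsets, hence of their images under $h$, and Lemma~\ref{lem:sparse}(a) applies.

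\emph{Lemma~\ref{lem:stretch}.} Given $\gamma$, we now regard as widths all terms $t$ that occur in bounds of $N$ and satisfy $t(\gamma)\ge0$. We shrink the sets $F_r$ by requiring $f_0=0$ if $r\ge0$, and $q=0$ if $r<0$. They remain nonempty. The norm estimates, property (g2), and the treatment of disequations are unaffected.

For $r\ge0$ the zero form gives $g(r)\ge0$. For $r<0$, \eqref{eq:sign} gives $g(r)\le0$. On each of these two ranges $F_r$ grows with $r$. So $g$ is monotone, and $h(r)=r+g(r)$ preserves $x\le y$ and nonnegativity.

Consider a lower bound $t(\alpha)\le r$. If $r<0$ or $t$ is a wide width, then $t\in F_r$. Otherwise $r\ge0$, and $t$ is a narrow width or negative at $\gamma$, so $t(\delta)\le0\le g(r)$. In all cases $t(\delta)\le g(r)$, and the bound is preserved. Finally, if $\Sum(r_1,r_2,r_3)$ holds, then $F_{r_1}+F_{r_2}\subseteq F_{r_3}$. Hence $g(r_1)+g(r_2)\le g(r_3)$, and $h$ preserves $\Sum$.

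The proof of Lemma~\ref{lem:small} works with a single minimal valuation $\gamma$, so it applies to the at most $|N|$ widths determined by that valuation. The procedure from the proof of Theorem~\ref{thm:upper} then runs in nondeterministic doubly exponential time.
\end{proof}

\end{document}
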